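\documentclass[oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{hypo}{Hypothesis}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\underline{Step #1:}}}

\begin{document}

\begin{center}
{\large\bfseries Carbuncle instability of discrete shock profiles\\ and wrong shock speeds for the Godunov scheme}
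\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
We prove that the Godunov scheme for the two-dimensional Euler equations has the carbuncle instability, in its odd-even form, whenever the Mach number of a stationary shock exceeds $\sqrt{(\gamma+3)/2}$. An explicit family of discrete shock profiles is then linearly and nonlinearly unstable, whatever the aspect ratio of the cells and however small the time step. The phenomenon survives mesh refinement. Stationary discrete carbuncles bifurcate from the planar profiles, and they can pin a shock that should move. We deduce that there are planar Riemann problems, and bounded discrete initial data converging strongly to them, for which the computed shock has the wrong speed in the limit. No subsequence of the numerical solutions converges strongly, and no weak limit solves the Euler equations.

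\tableofcontents

\section*{Notations}

The letter $C$ denotes positive constants that may change from line to line, while $c$ is always a sound speed. We put $g:=1/(\gamma-1)$. The prefix $\delta$ denotes a first variation. For a sequence $e=(e_j)$, we write $\|e\|$ for its $\ell^2$ norm, and we set $(D^+e)_j:=e_{j+1}-e_j$ and $(D^-e)_j:=e_j-e_{j-1}$.

For a pair of states $W=(A,B)$, subscripts indicate which state a quantity belongs to, and
$$\Delta:=u_A-u_B,\qquad \bar u:=\frac{u_A+u_B}{2},\qquad \hat c^2:=c_A^2+\frac{\gamma-1}{2}\Delta^2 .$$
Maps defined on states act on pairs componentwise.

\section{Introduction}

\subsection{Context}

A shock capturing scheme represents a shock by a discrete shock profile, that is, a traveling wave of the scheme joining the two end states. The basic question of the theory, surveyed in \cite{Ser07}, is whether a stable shock has stable discrete profiles. For systems in one space dimension, Coeuret \cite{Coe23}, building on \cite{God03}, proved that spectral stability of a stationary profile of any amplitude implies linear orbital stability. Nonlinear results for scalar laws followed in \cite{Coe24,CF24}. For strong shocks of systems the spectral assumption has rarely been decided, and this theory does not say what its failure does to the limit of the scheme.

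The best known failure occurs in two dimensions. Planar shocks in an ideal gas are uniformly stable \cite{Maj83,BS07}. Nevertheless, when a strong shock is aligned with the grid, the scheme of Godunov \cite{God59} and its relatives produce a corrugated front followed by alternating jets. This is called odd-even decoupling. It is the form taken on a planar shock by the \emph{carbuncle phenomenon} \cite{PI88,Qui94}. We refer to \cite{Kem15} for a review. The closest earlier results are the following.
\begin{itemize}
\item Barth \cite{Bar89} found unstable stationary profiles in one dimension. Bultelle, Grassin and Serre \cite{BGS98} proved their existence for the Godunov scheme, for strong shocks and $\gamma$ below about $1.63$. We study the same profiles, under transverse perturbations.
\item In two dimensions, the unstable eigenvalues were computed on finite grids in \cite{SMD98,DMG04,CMG05}; see also \cite{ATA04}. These computations show an odd-even mode, a threshold in the Mach number, and a dependence on the state inside the shock. We know of no proof of the instability and of no formula for its onset.
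\item Elling \cite{Ell06b} observed that a perturbation one cell wide can trigger a carbuncle that persists under refinement, and conjectured that carbuncles are nonphysical entropy solutions; see also \cite{Ell06a}. Computations in \cite{FKMT17} suggest that schemes for the multidimensional Euler equations may only converge to measure-valued solutions. Such convergence is proved for the Godunov method, under uniform bounds, in \cite{LY21}.
\end{itemize}

We prove the instability under an explicit criterion (Theorem \ref{th:inst}) and construct the stationary carbuncles that appear at its onset (Theorem \ref{th:stat}). The main result, Theorem \ref{th:main}, shows that they change the limit of the scheme.

\subsection{The Godunov scheme and its stationary discrete shock profiles}

We consider the two-dimensional Euler equations for the variables $(\rho,\rho u,\rho v,E)$, with
$$p=(\gamma-1)\Big(E-\rho\,\frac{u^2+v^2}{2}\Big),\qquad c^2=\frac{\gamma p}{\rho},\qquad 1<\gamma<3 .$$
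We fix $\kappa,\nu>0$. The cells have sides $h$ in $x$ and $h/\kappa$ in $y$, and the time step is $\nu h$. The Godunov scheme is
\begin{equation}\label{scheme}
\begin{split}
U^{n+1}_{j,k}=U^n_{j,k}&-\nu\big(F(U^n_{j,k},U^n_{j+1,k})-F(U^n_{j-1,k},U^n_{j,k})\big)\\
&-\nu\kappa\big(G(U^n_{j,k},U^n_{j,k+1})-G(U^n_{j,k-1},U^n_{j,k})\big),
\end{split}
\end{equation}
where $F$ and $G$ are the fluxes of the exact Riemann solutions at the interfaces.

A \emph{two-row sequence} is one with $v=0$ which equals $A_j$ for even $k$ and $B_j$ for odd $k$. By reflection symmetry, the scheme preserves this class. We only use such sequences. A state is therefore a vector $(\rho,\rho u,E)\in\R^3$, with flux $f=(\rho u,\rho u^2+p,\rho uH)$ and $H=gc^2+u^2/2$.

Let $U$ be a state with primitive variables $(\rho,u,p)$, and let $w>\sqrt{(\gamma-1)/(2\gamma)}$. We denote by $\Hc(U,w)$ the state with primitive variables
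\begin{equation}\label{hugo}
\Big(\rho\frac{(\gamma+1)w^2}{2+(\gamma-1)w^2},\ u+c\,d(w),\ p\frac{2\gamma w^2-\gamma+1}{\gamma+1}\Big),\qquad d(w):=\frac{2(1-w^2)}{(\gamma+1)w}.
\end{equation}
For $w<1$, the left state $\Hc(U,w)$ and the right state $U$ form an admissible $1$-shock of speed $u-cw$.

We fix a stationary $1$-shock $(U_-,U_+)$ with Mach number $M=u_-/c_->1$, and choose units such that $\rho_+=c_+=1$. Then $m:=u_+$ is the downstream Mach number, and
$$U_-=\Hc(U_+,m),\qquad m^2=\frac{(\gamma-1)M^2+2}{2\gamma M^2-\gamma+1}.$$
Put $V^w:=\Hc(U_+,w)$. For $m<w<1$, the sequence $\overline U^w$ equal to $U_-$ for $j<0$, to $V^w$ for $j=0$ and to $U_+$ for $j>0$ is a stationary solution of \eqref{scheme}; see \cite{BGS98} or Lemma \ref{lem:flux}. The usual CFL condition for this family is
$$\nu<\nu_0:=\Big(\max_{m\le w\le1}\big(u+(1+\kappa)c\big)(V^w)\Big)^{-1}.$$

\begin{hypo}\label{H}
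The Mach number satisfies $M>\sqrt{(\gamma+3)/2}$. Equivalently, $m<1/\sqrt2$.
\end{hypo}

The instability is governed by the function
\begin{equation}\label{Theta}
\Theta(w):=d(w)\Big(\frac1m+(\gamma-1)w\Big)-1 .
\end{equation}
On $[m,1]$ we have $\Theta'<0$, and
$$\Theta(1)=-1,\qquad \Theta(m)=\frac{(1-2m^2)\big(2+(\gamma-1)m^2\big)}{(\gamma+1)m^2}.$$
Thus Hypothesis \ref{H} holds exactly when $\Theta$ has a zero $w_*\in(m,1)$. We assume it from now on.

\subsection{Main results}

\begin{theorem}\label{th:inst}
Let $\kappa>0$ and $m<w<w_*$.
\begin{enumerate}
\item[(i)] There are $\lambda>0$ and a nonzero exponentially decaying real sequence $\psi$ such that, for every $\nu>0$, the two-row sequence $(1+\nu\lambda)^n(-1)^k\psi_j$ solves the linearization of \eqref{scheme} about $\overline U^w$.
\item[(ii)] If $\nu<\nu_0$, the scheme has a two-row solution $(U^n)_{n\le0}$ such that $\sup_{j,k}|U^n_{j,k}-\overline U^w_j|\le C(1+\nu\lambda)^n$ and the two rows of $U^0$ are different.
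\end{enumerate}
\end{theorem}

Hence an arbitrarily small perturbation can produce an odd-even pattern of fixed size, in a number of steps that is logarithmic in its amplitude. For air, $\gamma=7/5$, Hypothesis \ref{H} reads $M>1.483\ldots$

The mechanism is as follows. If the shock advances upstream in one row, the pressure in its shock cell rises, and gas flows from this cell into the neighboring rows. This gas carries away the velocity of the shock cell. When $\Theta>0$, the resulting loss of momentum makes the shock advance further.

\begin{theorem}\label{th:stat}
Let $\kappa>0$. For small $\eps>0$, the scheme has a stationary two-row solution $\widehat U^\eps$, independent of $\nu$, whose rows are
$$(U_-,U_-)\ \text{ for }j<0,\qquad (V_A^\eps,V_B^\eps)\ \text{ for }j=0,\qquad W^\eps=(A^\eps,B^\eps)\ \text{ for }j>0 .$$
It satisfies $\widehat U^\eps=\overline U^{w_*}+O(\eps)$ and
$$p_A^\eps=p_B^\eps,\qquad \Delta^\eps:=u_A^\eps-u_B^\eps=\frac{2d(w_*)}{m}\eps+O(\eps^2),\qquad f(A^\eps)+f(B^\eps)=2f(U_-).$$
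\end{theorem}

We call $\widehat U^\eps$ a \emph{stationary carbuncle}. Its jets fill a half-plane. The next theorem shows that the scheme creates them from data that have no jets in the limit. We take $h=1/N$ and work in the set $\{n\ge0,\ |j|+n\le N\}$. This is the domain of determinacy of the strip $|x|\le1$, so no boundary condition is involved.

\begin{theorem}\label{th:main}
Let $\kappa>0$ and $0<\nu_1<\nu_0$. For every small enough $\eps>0$, there are a state $U_R=U_++O(\eps)$ and a finite set $\Ec$ with the following properties.
\begin{enumerate}
\item[(i)] In the classical solution of the Riemann problem with left state $U_-$ and right state $U_R$, the first wave is a shock of speed $\sigma\in(0,u_B^\eps)$.
\item[(ii)] Let $\nu\in(0,\nu_1]\setminus\Ec$. For every large $N$, the scheme \eqref{scheme} has a two-row solution on $\{n\ge0,\ |j|+n\le N\}$, with values within $O(\eps)$ of $\{U_-,V^{w_*},U_+\}$, such that as $N\to\infty$, for some $\tau_N\to0$,
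\begin{gather}
\sup_{j<0}|U^0_{j,k}-U_-|+\sup_{jh\ge\tau_N}|U^0_{j,k}-U_R|\longrightarrow0,\label{data}\\
\sup_{n}\ \sup_{j\le u_B^\eps\nu n}|U^n_{j,k}-\widehat U^\eps_{j,k}|\longrightarrow0 .\label{pinned}
\end{gather}
\end{enumerate}
\end{theorem}

By \eqref{data}, the initial data converge to the Riemann data in every $L^r_{\rm loc}$ with $r<\infty$, and uniformly away from the jump. The solutions are uniformly bounded and stay away from vacuum. Yet \eqref{pinned} has three consequences.
\begin{itemize}
\item The computed shock stays at $x=0$, whereas the exact one is at $x=\sigma t$. In between, the error has the size of the whole jump.
\item In the wedge $0<x<u_B^\eps t$, the solutions generate the Young measure that gives mass $1/2$ to each of $A^\eps$ and $B^\eps$. No subsequence converges in $L^1_{\rm loc}$.
\item Every weak limit has a stationary jump from $U_-$ to $(A^\eps+B^\eps)/2$. The momentum flux is $\frac{3-\gamma}2(\rho u)^2/\rho+(\gamma-1)E$, and $u_A^\eps\ne u_B^\eps$. By convexity, its value at $(A^\eps+B^\eps)/2$ is strictly smaller than at $U_-$. So no weak limit is a weak solution.
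\end{itemize}

These statements have limitations. We do not prove that the profiles with $\Theta<0$ are stable. The data in Theorem \ref{th:main} are prepared: they contain jets in a strip of vanishing width. Some transverse perturbation is necessary, since the scheme keeps planar data planar, but we do not prove that generic perturbations lead to $\widehat U^\eps$. Finally, we exclude finitely many values of $\nu$, at which $\widehat U^\eps$ would have an eigenvalue on the unit circle.

\subsection{Plan of the paper}

\begin{itemize}
\item In Section \ref{sec:inst}, we write the scheme as a relaxation scheme for two rows and prove Theorem \ref{th:inst}.
\item In Section \ref{sec:stat}, we prove Theorem \ref{th:stat}.
\item In Section \ref{sec:fan}, we study the equilibrium system of the relaxation, in the spirit of \cite{CLL94}. It has a rarefaction wave that joins the jets to a uniform state. This determines $U_R$.
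\item In Section \ref{sec:lin}, we show that the Evans function of the carbuncle does not vanish at the origin. We deduce a linear estimate by a normal mode argument of the type of \cite{GKS72}.
\item In Section \ref{sec:end}, we prove Theorem \ref{th:main}. As in \cite{Str64,GX92}, we combine the linear estimate with a high-order expansion. The transverse flux is not differentiable at a pair of jets, so the expansion is built to stay strictly on one side of the singular set.
\end{itemize}
The Appendix contains an energy estimate.

\section{The two-row scheme and proof of Theorem \ref{th:inst}}\label{sec:inst}

\subsection{The normal flux}

We recall the solution of the Riemann problem \cite[Chapters 17 and 18]{Smo94}. For a left state $U$ and a right state $U'$, the intermediate pressure and velocity satisfy
\begin{equation}\label{riemann}
u_*=u-\varphi(p_*;U)=u'+\varphi(p_*;U').
\end{equation}
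The function $\varphi$ is $C^2$ and has a positive derivative in $p_*$, equal to $1/(\rho c)$ at $p_*=p$, where $\varphi$ vanishes. It is the sum of the smooth isentropic expression and of $(p_*-p)_+^3$ times a smooth function. The density behind a wave has the same form. The speed of a $1$-shock with given left state decreases strictly with $p_*$.

The characteristic components of a variation are
$$\pi^\pm:=\delta p\pm\rho c\,\delta u,\qquad S:=\delta\rho-\delta p/c^2 .$$

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item[(a)] If $m\le w<1$, then $F(U,V)=f(U)$ for $(U,V)$ near $(U_-,V^w)$.
\item[(b)] If $m<w\le1$, then $F(V,U)=f(U_*)$ for $(V,U)$ near $(V^w,U_+)$. Here $U_*$ is the state on the right of the $1$-wave, and it is a $C^2$ function of $(V,U)$. For $w<1$, it is characterized by $V=\Hc(U_*,w')$ for some $w'$ and $u_*=u+\varphi(p_*;U)$.
\item[(c)] At $(U_+,w)$, $m<w\le1$, the map $(\delta U,\delta w)\mapsto(d\Hc(\delta U,\delta w),\pi^-(\delta U))$ is invertible.
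\item[(d)] Near $(U_+,U_+)$ we have $F(U,U')=F^\sharp(U,U')+F^\flat(U,U'-U)+O(|U'-U|^4)$, where $F^\sharp$ is smooth and $F^\flat$ is locally Lipschitz and positively homogeneous of degree three in its second argument.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $u(V^w)+\varphi(p_+;V^w)=m+2d(w)>m=u_--\varphi(p_+;U_-)$. Hence $p_*<p_+$ and all the waves move to the right. This is an open condition.

In (b), the $1$-wave has speed close to $m-w<0$ and the contact has speed close to $m>0$. The assertions follow from \eqref{riemann} and the implicit function theorem.

For (c), a variation with $d\Hc=0$ is tangent to the $1$-shock curve of $V^w$, so $\delta u=-\varphi'\delta p$. If also $\pi^-=0$, then $\delta p=0$, and \eqref{hugo} gives $\delta w=0$ and $\delta U=0$.

For (d), treat $(p_*-p)_+^3$ and $(p_*-p')_+^3$ as parameters in \eqref{riemann}. The flux is a smooth function of $U$, $U'$ and these parameters. Moreover $p_*-p$ and $p_*-p'$ are linear in $U'-U$ up to $O(|U'-U|^2)$. A Taylor expansion in the two parameters gives (d).
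\end{proof}

By (b), at a pair with $U_*=U$ the linearized flux is $df(U)\delta U_*$, where
\begin{equation}\label{linflux}
\delta V=d\Hc(\delta U_*,\delta w),\qquad \pi^-(\delta U_*)=\pi^-(\delta U).
\end{equation}
When $V=U$, this is the upwind flux: $\pi^+$ and $S$ come from the left and $\pi^-$ from the right.

\subsection{The exchange between the rows}

On two-row sequences, the scheme reads
\begin{equation}\label{tworow}
\begin{split}
A^{n+1}_j&=A^n_j-\nu\big(F(A^n_j,A^n_{j+1})-F(A^n_{j-1},A^n_j)\big)-\nu X(A^n_j,B^n_j),\\
B^{n+1}_j&=B^n_j-\nu\big(F(B^n_j,B^n_{j+1})-F(B^n_{j-1},B^n_j)\big)+\nu X(A^n_j,B^n_j).
\end{split}
\end{equation}
Here $X(A,B)=-X(B,A)$ consists of the mass, $x$-momentum and energy components of $2\kappa G(A,B)$.

Let $A$ and $B$ be close, with $p_A\ge p_B$. The transverse Riemann problem consists of a rarefaction into $A$, a contact of speed $v_*\ge0$ and a shock into $B$. The interface lies behind the rarefaction, so
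\begin{equation}\label{exch}
X(A,B)=\mu(A,B)\,b(A,B),\qquad \mu:=2\kappa\rho_*v_*,\qquad b:=\Big(1,u_A,gc_*^2+\frac{u_A^2+v_*^2}2\Big).
\end{equation}
Keeping the rarefaction formula for $A$ and the shock formula for $B$ extends $\mu$ and $b$ smoothly to a neighborhood of the diagonal. We have $\mu=a(A,B)(p_A-p_B)$, with $a$ smooth and positive and $a(U,U)=\kappa/c$. When $p_A=p_B$, we have $b=(1,u_A,H_A)$.

Formula \eqref{exch} gives $X$ only where $\mu\ge0$. The two smooth branches of $X$ have the same differential on the diagonal. They have different differentials at pairs with $p_A=p_B$ and $A\neq B$.

We now linearize \eqref{tworow}, with $X$ replaced by $\mu b$, at a constant pair $W$ near $(U_+,U_+)$ with $p_A=p_B$. In terms of $(\delta\rho,\rho\,\delta u,\delta p)$, the vector $b$ is
\begin{equation}\label{bprim}
(1,0,c_A^2)\ \text{ at }A,\qquad (1,\Delta,\hat c^2)\ \text{ at }B .
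\end{equation}
Define a vector $\lb$ with positive entries, acoustic variables $q$ and speeds $\Lambda$ by
\begin{gather*}
(l_1^2,l_2^2,l_3^2,l_4^2):=\frac a2\big(c_A^2,\ c_A^2,\ \hat c^2+c_B\Delta,\ \hat c^2-c_B\Delta\big),\\
q:=\Big(\frac{\pi_A^+}{l_1},\frac{\pi_A^-}{l_2},-\frac{\pi_B^+}{l_3},-\frac{\pi_B^-}{l_4}\Big),\qquad
\Lambda:=\mathrm{diag}(u_A+c_A,\,u_A-c_A,\,u_B+c_B,\,u_B-c_B).
\end{gather*}
Write $\Lambda=\Lambda^++\Lambda^-$ according to the signs of the entries, and put $q^+:=(q_1,q_3)$ and $q^-:=(q_2,q_4)$. From now on, subscripts on $q$ denote cell indices. Since $\lb\cdot q=2(\delta p_A-\delta p_B)$, the linearized scheme is
\begin{equation}\label{lin}
\begin{split}
q^{n+1}&=q^n-\nu\big(\Lambda^+D^-q^n+\Lambda^-D^+q^n+(\lb\cdot q^n)\lb\big),\\
S_A^{n+1}&=S_A^n-\nu u_AD^-S_A^n,\\
S_B^{n+1}&=S_B^n-\nu u_BD^-S_B^n+\nu\varsigma\,\lb\cdot q^n,\qquad \varsigma:=\frac a2\Big(1-\frac{\hat c^2}{c_B^2}\Big).
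\end{split}
\end{equation}

At $(U_+,U_+)$ we have $|\lb|^2=2\kappa$, so $\nu<\nu_0$ implies $\nu\max|\Lambda_{ii}|+\nu|\lb|^2/2<1$. For $W$ near this point, the step for $q$ is therefore a convex combination of two maps:
\begin{equation}\label{convex}
\begin{gathered}
\text{an upwind step with Courant numbers in }(0,1),\\
\text{and }q\mapsto q-t(\lb\cdot q)\lb\ \text{ with }0<t|\lb|^2<2 .
\end{gathered}
\end{equation}
In particular it is an $\ell^2$ contraction, both on $\Z$ and on $\{j\ge1\}$ with $q_0^+=0$.

\subsection{Proof of Theorem \ref{th:inst}}

\step1 Coordinates. We apply the map $(x_1,x_2,x_3)\mapsto(x_1,\,x_2-mx_1,\,x_3-mx_2+m^2x_1/2)$ to conserved quantities and fluxes. The flux becomes
\begin{equation}\label{frame}
\Big(\rho u,\ \ \rho u(u-m)+p,\ \ \tfrac12\rho u(u-m)^2+gpu+p(u-m)\Big).
\end{equation}
Write $d=d(w)$. Bernoulli's relation across the shock $(V^w,U_+)$ reads $gc(V^w)^2+d^2/2=g-wd$. Hence, in these coordinates,
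\begin{equation}\label{dfb}
df(U_+)\delta U=\big(m\delta\rho+\delta u,\ m\delta u+\delta p,\ g(\delta u+m\delta p)\big),\qquad b(V^w,V^w)=(1,d,g-wd).
\end{equation}
In particular,
\begin{equation}\label{press}
df(U_+)\delta U=b(V^w,V^w)\quad\Longrightarrow\quad \delta p=\frac{m\,\Theta(w)}{1-m^2}.
\end{equation}

\step2 The downstream modes. We look for an eigenvector $(\delta A,\delta B)=(\psi,-\psi)$ with eigenvalue $1+\nu\lambda$, $\lambda>0$. By Lemma \ref{lem:flux}(a), we may take $\psi_j=0$ for $j<0$. For $j\ge1$, the equations are $\lambda S+mD^-S=0$ and
\begin{align*}
\lambda\pi^++(1+m)D^-\pi^++\kappa(\pi^++\pi^-)&=0,\\
\lambda\pi^--(1-m)D^+\pi^-+\kappa(\pi^++\pi^-)&=0 .
\end{align*}
By \eqref{linflux}, the values $\pi_0^+$, $S_0$ and $\pi_1^-$ are the characteristic components of the variation $\delta U_*$ at the interface between cells $0$ and $1$.

The sequence $S$ decays for every $S_0$. The sequences $\pi_j^+=\xi^j\pi_0^+$ and $\pi_j^-=-R\xi^{j-1}\pi_0^+$ are solutions when
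$$(\lambda+\kappa+1+m)\xi=1+m+\kappa R,\qquad \big(\lambda+\kappa+(1-m)(1-\xi)\big)R=\kappa\xi .$$
Eliminating $R$, we find that $\xi$ must be a root of the concave quadratic
$$\big((\lambda+\kappa+1+m)\xi-1-m\big)\big(\lambda+\kappa+(1-m)(1-\xi)\big)-\kappa^2\xi .$$
It is negative at $0$ and equals $\lambda(\lambda+2\kappa)$ at $1$, so its smaller root lies in $(0,1)$. For $\lambda=0$, its derivative at $1$ is $2m\kappa>0$, so the smaller root is $1$. With this root, $R(\lambda)$ is continuous and positive on $[0,\infty)$, with $R(0)=1$ and $R(\infty)=0$. We obtain a decaying solution whenever
\begin{equation}\label{imped}
\delta p_*=\frac{1-R(\lambda)}{1+R(\lambda)}\,\delta u_* .
\end{equation}

\step3 The shock cell. With $\psi_0=d\Hc(\delta U_*,\delta w)$, the remaining equation is
$$\lambda\psi_0+df(U_+)\delta U_*+\frac{2\kappa}{c(V^w)}\,\delta p(\psi_0)\,b(V^w,V^w)=0 .$$
Using \eqref{imped}, this is a real $3\times3$ system for $(\delta\rho_*,\delta u_*,\delta w)$. Let $\Ev_0(\lambda)$ be its determinant.

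At $\lambda=0$ we have $\delta p_*=0$, so $\delta p(\psi_0)$ is a positive multiple of $\delta w$. By \eqref{dfb}, $\Ev_0(0)$ is a positive multiple of
$$\det\begin{pmatrix}m&1&1\\0&m&d\\0&g&g-wd\end{pmatrix}=-gm^2\,\Theta(w)<0 .$$

As $\lambda\to\infty$, $\lambda^{-3}\Ev_0(\lambda)$ tends to the determinant of $(\delta\rho_*,\delta u_*,\delta w)\mapsto\psi_0$ under the constraint $\delta p_*=\delta u_*$. By Lemma \ref{lem:flux}(c), this limit does not vanish for any $w\in(m,1]$. At $w=1$ the columns are $(1,0,0)$, $(0,1,g)$ and $\frac4{\gamma+1}(1,-1,g)$, and their determinant is positive. So the limit is positive for all these $w$, and $\Ev_0$ has a positive zero. The corresponding $\psi$ is nonzero by Lemma \ref{lem:flux}(c). This proves (i).

\step4 Nonlinear instability. We use the Lyapunov--Perron method. For perturbations $e\in\ell^2$ supported in $j\ge0$, the scheme \eqref{tworow} reads $e^{n+1}=Le^n+Q(e^n)$. The two branches of $X$ are tangent on the diagonal, so $Q(0)=0$ and
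$$\|Q(e)-Q(e')\|\le C(\|e\|+\|e'\|)\|e-e'\|.$$
Since $\varsigma=0$ at $(U_+,U_+)$, the operator $L$ is a finite rank perturbation of a contraction, in an equivalent norm. Its spectrum outside the closed unit disk is thus countable.

Put $z:=1+\nu\lambda$ and choose $\varrho\in(z,z^2)$ such that the circle of radius $\varrho$ avoids the spectrum. Convolution with the Laurent coefficients of the resolvent solves $y^{n+1}=Ly^n+J^n$, $n\in\Z$, with
$$\sup_n\varrho^{-n}\|y^n\|\le C\sup_n\varrho^{-n}\|J^n\|.$$
Set $e^n=\delta_0z^n(\psi,-\psi)+y^n$, and take $J^n=Q(e^n)$ for $n<0$ and $J^n=0$ otherwise. For small $\delta_0>0$, this defines a contraction of a ball of radius $C\delta_0^2$. The fixed point gives a solution for $n\le0$ with $e^0=\delta_0(\psi,-\psi)+O(\delta_0^2)$. This proves (ii).\hfill$\Box$

\section{Stationary carbuncles and proof of Theorem \ref{th:stat}}\label{sec:stat}

Let $U$ be near $U_-$, let $W=(A,B)$ be near $(U_+,U_+)$, and let $\wb=(w_A,w_B)$ be near $(w_*,w_*)$. Put $(V_A,V_B):=\Hc(W,\wb)$, $\mu_0:=\mu(V_B,V_A)$, $b_0:=b(V_B,V_A)$, and
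$$\Phi(U,W,\wb):=\big(f(A)-f(U)-\mu_0b_0,\ \ f(B)-f(U)+\mu_0b_0\big).$$
By Lemma \ref{lem:flux}, the sequence equal to $(U,U)$ for $j<0$, to $(V_A,V_B)$ for $j=0$ and to $W$ for $j>0$ is stationary as soon as $\mu_0>0$ and
\begin{equation}\label{stat}
\Phi(U,W,\wb)=0,\qquad p_A=p_B .
\end{equation}
In column $0$, gas then flows from row $B$ to row $A$. Theorem \ref{th:stat} is the case $U=U_-$ of the next result.

\begin{prop}\label{prop:stat}
For $(U,\eps)$ near $(U_-,0)$, there is a smooth family $(W,\wb)$ of solutions of \eqref{stat} with $\mu_0=\eps$, equal to $(U_+,U_+,w_*,w_*)$ at $(U_-,0)$. For $U=U_-$ and small $\eps>0$, the following holds.
\begin{enumerate}
\item[(a)] We have $\Delta=2d(w_*)\eps/m+O(\eps^2)$. Both $p-p_+$ and $\bar u-m$ are $O(\Delta^2)$, and
\begin{equation}\label{second}
(p-p_+)-(\bar u-m)+\frac{\Delta^2}4=-a_0\Delta^2+O(\Delta^3),\qquad a_0:=\frac{m\big(1+(\gamma-1)(w_*-\frac12)\big)}{4(1-m)}>0 .
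\end{equation}
\item[(b)] Every solution of the linearization of \eqref{stat} is tangent to the family.
\item[(c)] The differential of $\Phi$ with respect to $(U,\rho_B,\wb)$, at fixed $(A,u_B,p_B)$, is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
As in \cite{CR71}, we divide by the amplitude. Let $f_+^{-1}$ be the local inverse of $f$ with values near $U_+$, and let $P:=p\circ f_+^{-1}$. Consider the system
\begin{equation}\label{blow}
\begin{gathered}
A=f_+^{-1}(f(U)+\eps b_0),\qquad B=f_+^{-1}(f(U)-\eps b_0),\\
\mu_0=\eps,\qquad \int_{-1}^1dP\big(f(U)+t\eps b_0\big)b_0\,dt=0 .
\end{gathered}
\end{equation}
When the first two equations hold, $\eps$ times the integral is $p_A-p_B$. So \eqref{blow} implies \eqref{stat}. At a solution with $\eps\ne0$, the linearizations of the two systems are equivalent, with $\delta\eps=d\mu_0$.

By \eqref{press}, the point $(U_+,U_+,w_*,w_*)$ solves \eqref{blow} for $(U,\eps)=(U_-,0)$. Consider a vector in the kernel of the differential with respect to $(W,\wb)$. The first two equations give $\delta W=0$. The third gives $\delta w_A=\delta w_B$. The fourth gives $\Theta'(w_*)\delta w_A=0$, so the vector is zero. The implicit function theorem provides the family, and (b) follows.

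Let $U=U_-$. Since $f(A)+f(B)=2f(U_+)$, both $p-p_+$ and $\bar u-m$ are $O(\eps^2)$. The mass fluxes of $A$ and $B$ are $m+\eps$ and $m-\eps$. In the coordinates \eqref{frame}, the difference of the two momentum equations gives $m\Delta=2\eps d+O(\eps^2)$, with $d=d(w_*)$. The averages of the momentum equations and of the energy equations give
\begin{align*}
m(\bar u-m)+(p-p_+)&=-\frac{\eps\Delta}2=-\frac m{4d}\Delta^2+O(\Delta^3),\\
(\bar u-m)+m(p-p_+)&=-\frac{(\gamma-1)m}8\Delta^2+O(\Delta^3).
\end{align*}
We subtract these identities and use $\Theta(w_*)=0$, that is, $m/d=1+(\gamma-1)mw_*$. This yields \eqref{second}. The constant $a_0$ is positive because $\gamma<3$.

For (c), note that $(U,\eps)\mapsto(A,\Delta)$ is a local diffeomorphism. Indeed, for $\eps=0$ we have $A=f_+^{-1}(f(U))$, $\Delta=0$ and $\partial_\eps\Delta\ne0$. A vector in the kernel of the map in (c) solves the linearization of \eqref{stat}, with $\delta A=0$ and $\delta\Delta=0$. By (b), it is zero.
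\end{proof}

\section{The two-stream system}\label{sec:fan}

\subsection{Characteristic speeds}

Put $r(W):=(b(W),-b(W))$. Behind the shock, the exchange term forces the two pressures to agree. If gas flows from row $A$ to row $B$, the formal limit of \eqref{tworow} is
\begin{equation}\label{limit}
\partial_tW+\partial_xf(W)+\mu_1r(W)=0,\qquad p_A=p_B=p,
\end{equation}
where the multiplier $\mu_1\ge0$ is one of the unknowns. Let $D_A:=\partial_t+u_A\partial_x$ and $D_B:=\partial_t+u_B\partial_x$. By \eqref{bprim}, the system reads
\begin{equation}\label{prim}
\begin{aligned}
D_A\rho_A+\rho_A\partial_xu_A&=-\mu_1,&\qquad D_B\rho_B+\rho_B\partial_xu_B&=\mu_1,\\
\rho_AD_Au_A+\partial_xp&=0,& \rho_BD_Bu_B+\partial_xp&=\mu_1\Delta,\\
D_Ap+\gamma p\,\partial_xu_A&=-\mu_1c_A^2,& D_Bp+\gamma p\,\partial_xu_B&=\mu_1\hat c^2 .
\end{aligned}
\end{equation}
Since $d\mu(W)r(W)=a(c_A^2+\hat c^2)>0$, the multiplier can be eliminated. This leaves a quasilinear system of five equations.

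In the variables $(q,S_A,S_B)$, with $q\in\lb^\perp$, its matrix is block triangular. Its speeds are $u_A$, $u_B$ and the eigenvalues $s_1<s_2<s_3$ of the orthogonal compression of $\Lambda$ to $\lb^\perp$. We denote the eigenvectors of this compression by $\eb_1,\eb_2,\eb_3$. At $(U_+,U_+)$ the eigenvalues are $m-1$, $m$, $m+1$, and $\eb_3$ corresponds to $(\delta p,\delta\bar u,\delta\Delta)=(1,1,0)$.

\begin{lemma}\label{lem:speed}
On a fixed neighborhood of $(U_+,U_+)$ in $\{p_A=p_B\}$, we have $s_2=u_B+\theta\Delta^3$ with $\theta$ smooth and positive. In particular, for $\Delta>0$ the five speeds are distinct and nonzero.

Put $\eta:=\hat c^2/c_B^2-1$. For $\Delta>0$, the integral curves of the field of speed $s_2$ can be parametrized by $\Delta$. They satisfy
\begin{equation}\label{ode}
\begin{gathered}
\frac{dp}{d\Delta}=-\frac{\rho_A\Delta}2+O(\Delta^3),\qquad \frac{d\bar u}{d\Delta}=O(\Delta^2),\qquad \frac{d\rho_A}{d\Delta}=O(\Delta),\\
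\frac{d\eta}{d\Delta}=-\theta_1\frac{\eta}{\Delta^3}+O(\Delta),
\end{gathered}
\end{equation}
with $\theta_1$ positive and bounded.
\end{lemma}

\begin{proof}
Look for an eigenvector $W'$ of speed $s$ and multiplier $1$. With $\alpha:=u_A-s$ and $\beta:=u_B-s$, the equations \eqref{prim} become
\begin{gather*}
p'=\frac{\alpha c_A^2}{c_A^2-\alpha^2},\qquad \rho_Au_A'=-\frac{c_A^2}{c_A^2-\alpha^2},\qquad \rho_A'=\frac{p'}{c_A^2},\\
\gamma p\,u_B'=\hat c^2-\beta p',\qquad \beta\rho_B'=-\eta+\frac{\beta p'}{c_B^2},\qquad p'\Big(1-\frac{\beta^2}{c_B^2}\Big)+\beta\frac{\hat c^2}{c_B^2}-\Delta=0 .
\end{gather*}
The last equation determines $\beta$, since $\alpha=\beta+\Delta$. Its left side equals $\Delta^3/(c_A^2-\Delta^2)$ at $\beta=0$, and its derivative in $\beta$ is close to $2$. Hence $\beta=-\theta\Delta^3$.

It follows that $p'=\Delta+O(\Delta^3)$, $u_A'=-1/\rho_A+O(\Delta^2)$, $u_B'=1/\rho_A+O(\Delta^2)$ and $\rho_B'=\eta/(\theta\Delta^3)+O(\Delta)$. Moreover $1+\eta=\rho_B\hat c^2/(\gamma p)$ and $(\hat c^2)'=O(\Delta)$. Dividing by $\Delta'=-2/\rho_A+O(\Delta^2)$ gives \eqref{ode}.
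\end{proof}

\subsection{The right state}

We fix a small $\eps>0$. A second parameter $\tau\in(0,\Delta^\eps/2)$ will tend to zero at the very end.

\begin{lemma}\label{lem:curve}
There are an integral curve $\Gamma$ of the field of speed $s_2$, defined for $\Delta\in[\tau,\Delta^\eps]$, and a state $U_\tau$ such that:
\begin{itemize}
\item $\Gamma(\Delta^\eps)$ differs from $W^\eps$ only in the density $\rho_B$;
\item $s_2$ has a negative derivative along $\Gamma$;
\item with constants independent of $\tau$ and $\eps$, we have $|\Gamma(\Delta)-(U_\tau,U_\tau)|\le C\Delta$, $p_\tau-p_+=O(\eps^2)$ and
\begin{equation}\label{right}
(p_\tau-p_+)-(u_\tau-m)=-a_0(\Delta^\eps)^2+O(\eps^3+\tau).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We use $(A,\Delta,\eta)$ as coordinates on $\{p_A=p_B\}$. Start from $\Delta=\tau$, $\eta=0$ and a state $A$ near $U_+$. In the last equation of \eqref{ode}, the singular term is a damping for increasing $\Delta$. Hence $|\eta|\le C\Delta^2$. The curve therefore exists up to $\Delta^\eps$ and stays within $C\Delta$ of $(A,A)$. Also $d\eta/d\Delta=O(1/\Delta)$, so $ds_2/d\Delta=-1/2+O(\Delta^2)<0$.

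The first component $\mathcal A(A)$ of the endpoint is continuous in $A$, and $|\mathcal A(A)-A|\le C\Delta^\eps$. Apply Brouwer's theorem to $A\mapsto A-\mathcal A(A)+A^\eps$ on the closed ball of center $A^\eps$ and radius $C\Delta^\eps$. This gives $U_\tau$ with $\mathcal A(U_\tau)=A^\eps$.

By \eqref{ode}, the quantities $p+\Delta^2/4$ and $\bar u$ vary by $O(\eps^3)$ along the curve. So \eqref{right} follows from \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Choose a sequence of values of $\tau$ tending to zero along which $U_\tau$ converges, and call the limit $U_R$. Then $U_R=U_++O(\eps)$, and \eqref{right} gives
$$u_R+\varphi(p_+;U_R)=m+a_0(\Delta^\eps)^2+O(\eps^3)>m=u_--\varphi(p_+;U_-).$$
The intermediate pressure of the Riemann problem is thus slightly smaller than $p_+$. The first wave is a shock of small positive speed.
\end{proof}

\subsection{A smooth solution and its linearization}

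Choose a smooth function $\Delta_0:\R\to[\tau,\Delta^\eps]$ with bounded derivatives such that
$$\Delta_0=\Delta^\eps\ \text{ on }[-3\tau,\infty),\qquad \Delta_0'>0\ \text{ on }(-\infty,-3\tau),\qquad \Delta_0\le2\tau\ \text{ on }(-\infty,-4\tau].$$
For $t\in\R$ and $x\ge0$, define $t_0(t,x)$ by
$$t=t_0+\frac{x}{s_2(\Gamma(\Delta_0(t_0)))}.$$
The right side has derivative at least $1$ in $t_0$. So $\Gamma(\Delta_0(t_0))$ is a smooth and globally Lipschitz simple wave of \eqref{limit} on the half-plane. It is constant on
$$\Sigma:=\{x\ge0,\ t-x/s^\sharp\ge-3\tau\},\qquad s^\sharp:=s_2(\Gamma(\Delta^\eps))>u_B^\eps .$$

In $\Sigma$, we replace $\rho_B$ by a smooth monotone function of $t-x/u_B^\eps$. We take this function equal to $\rho_B^\eps$ on $[-\tau,\infty)$ and to the former value on $(-\infty,-2\tau]$. This inserts a contact wave. We obtain a smooth solution $W^0$ of \eqref{limit}, whose multiplier is $\mu_1=\partial_x\Delta/\Delta'$. It satisfies
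\begin{equation}\label{W0}
\begin{gathered}
W^0=W^\eps\ \text{ for }x\le u_B^\eps(t+\tau),\qquad W^0(0,x)=(U_\tau,U_\tau)+O(\tau)\ \text{ for }x\ge4\tau,\\
\mu_1=0\ \text{ on }\Sigma,\qquad \mu_1>0\ \text{ outside }\Sigma .
\end{gathered}
\end{equation}

The linearization of \eqref{limit} about $W^0$ is strictly hyperbolic, with speeds bounded away from zero. We can therefore take $x$ as the evolution variable. Any smooth source and any smooth data on the line $x=0$ give a unique smooth solution on the half-plane.

\begin{lemma}\label{lem:Y}
The linearization of \eqref{limit} about $W^0$ has a smooth solution $Y$ whose multiplier equals $1$ on $\Sigma$. The component $\delta\rho_B$ of $Y(\cdot,0)$ can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
In $\Sigma$, the functions $u_A$, $u_B$, $p$ and $\rho_A$ are constant and $\mu_1=0$. The linearizations of the last four equations of \eqref{prim} therefore form a closed system for $(\delta u_A,\delta u_B,\delta p,\delta\mu_1)$. Put $\xi:=x-u_Bt$ and $\alpha_0:=-(c_A^2+\Delta^2)/(\gamma p)$. Whatever the function $\rho_B$, this system has the solution
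$$\delta\mu_1=1,\qquad \delta p=\Delta\,\xi,\qquad \delta u_B=\frac{\hat c^2}{\gamma p}\,\xi,\qquad \delta u_A=\alpha_0\xi-\Delta\Big(\alpha_0+\frac1{\rho_A}\Big)t .$$
Take its values on $x=0$ as data for $Y$, together with arbitrary densities.

The closed system has speeds $s_1,s_2,s_3$. On the oblique boundary of $\Sigma$ they satisfy $s_1<0<s^\sharp=s_2<s_3$. Its characteristics, followed from a point of $\Sigma$ in the direction of decreasing $x$, thus remain in $\Sigma$ until they reach $x=0$. By uniqueness, $Y$ is given in $\Sigma$ by the formulas above.
\end{proof}

\section{The Evans function and the linear estimate}\label{sec:lin}

We consider sequences whose two rows agree for $j<0$. Let $\Nc$ be the map \eqref{tworow} with $X(A,B)$ replaced by
$$-\mu(B,A)b(B,A)\ \text{ in column }0,\qquad \mu(A,B)b(A,B)\ \text{ in the columns }j\ge1 .$$
This map is $C^2$ near the sequences used below. It agrees with the Godunov scheme in every column where the value of $\mu$ that it uses is nonnegative.

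Let $L$ be the linearization of $\Nc$ about $\widehat U^\eps$. For $j<0$, it is the upwind scheme with matrix $df(U_-)$, whose eigenvalues are positive. In column $0$, it reads
\begin{equation}\label{col0}
e_0^{n+1}=e_0^n-\nu\,d\Phi(e^n_{-1},\delta W^n,\delta\wb^n).
\end{equation}
Here, by \eqref{linflux} and Lemma \ref{lem:flux}(c), the interface variables are determined by
\begin{equation}\label{interface}
d\Hc(\delta W,\delta\wb)=e_0,\qquad q^-(\delta W)=q_1^- .
\end{equation}
For $j\ge1$, it is the system \eqref{lin} at $W^\eps$. The \emph{inflow} $I:=(q_0^+,S_{A,0},S_{B,0})$ is given by the corresponding components of $\delta W$.

\subsection{The Evans function of the carbuncle}

Fix $\nu_2\in(\nu_1,\nu_0)$, and take $\eps$ so small that \eqref{convex} holds for $\nu\le\nu_2$ at all the pairs considered. Let $\Omega:=\{\lambda\in\mathbb C:|1+\nu_2\lambda|>1\}$. For $\lambda\in\Omega$, the problem
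\begin{equation}\label{resolv}
\lambda q+\Lambda^+D^-q+\Lambda^-D^+q+(\lb\cdot q)\lb=0\qquad(j\ge1)
\end{equation}
has a unique $\ell^2$ solution for each $q_0^+$. We write $q_1^-=\mathbf R(\lambda)q_0^+$. The matrix $\mathbf R$ is holomorphic on $\Omega$ and tends to zero at infinity. Define the $8\times8$ matrix
$$\Mc(\lambda)(\delta W,\delta\wb):=\Big(\lambda\,d\Hc(\delta W,\delta\wb)+d\Phi(0,\delta W,\delta\wb),\ \ q^-(\delta W)-\mathbf R(\lambda)q^+(\delta W)\Big),$$
and the Evans function $\Ev:=\det\Mc$. They do not depend on $\nu$ or $\tau$.

\begin{prop}\label{prop:Evans}
For small $\eps>0$, the matrix $\Mc(\lambda)$ has an invertible limit as $\lambda\to0$ in $\Omega$. The function $\Ev$ has finitely many zeros in $\{\lambda\ne0:|1+\nu_1\lambda|\ge1\}$.
\end{prop}

\begin{proof}
\step1 The limit of $\mathbf R$. We look for solutions of \eqref{resolv} of the form
$$q_j=\xi^j(\eb+\lambda\beta\lb),\qquad \xi=1-\lambda/s,\qquad \eb\in\lb^\perp .$$
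After division by $\lambda$, the equation is
$$\Big(\mathrm{Id}-\frac1s\big(\xi^{-1}\Lambda^++\Lambda^-\big)\Big)(\eb+\lambda\beta\lb)+\beta|\lb|^2\lb=0 .$$
For $\lambda=0$, it says that $(s,\eb)$ is an eigenpair of the compression of $\Lambda$, and it determines $\beta$. The eigenvalues $s_2,s_3>0$ are simple. The implicit function theorem therefore gives two holomorphic branches of solutions near $\lambda=0$.

On these branches, $|\xi|<1$ for small $\lambda>0$. The contraction property on $\Z$ excludes $|\xi|=1$ for $\lambda\in\Omega$. By connectedness, both solutions decay for all small $\lambda\in\Omega$. Their traces $(q_0^+,q_1^-)$ span the graph of $\mathbf R(\lambda)$ and tend to $\eb_2$ and $\eb_3$.

The form $q\cdot\Lambda q$ is positive definite on $\mathrm{Span}(\eb_2,\eb_3)$, so this plane is a graph over $q^+$. Hence $\mathbf R(\lambda)$ has a limit $\mathbf R(0)$, whose graph is this plane.

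\step2 Invertibility at the origin. Let $(\delta W,\delta\wb)$ be a nonzero vector in the kernel of $\Mc(0)$. Then $q(\delta W)\in\mathrm{Span}(\eb_2,\eb_3)\subset\lb^\perp$, so $\delta p_A=\delta p_B$. By Proposition \ref{prop:stat}(b), the vector is tangent to the curve of carbuncles with $U=U_-$. Normalize it by $\delta\Delta=1$, and consider the linear form
$$\mathcal L:=\delta p-\delta\bar u+\frac\Delta2\,\delta\Delta .$$
The curve is smooth in $\Delta$, so we may differentiate Proposition \ref{prop:stat}(a). This gives $\delta\bar u=O(\Delta)$ and $\mathcal L(\delta W)=-2a_0\Delta+O(\Delta^2)$.

On the other hand, in the coordinates $(\delta p,\delta\bar u,\delta\Delta)$ on $\lb^\perp$, Lemma \ref{lem:speed} gives
$$\eb_2=(-\Delta/2,0,1)+O(\Delta^2),\qquad \eb_3=(1,1,0)+O(\Delta).$$
If $q(\delta W)=x_2\eb_2+x_3\eb_3$, the last two coordinates give $x_2=O(1)$ and $x_3=O(\Delta)$. Since $\mathcal L(\eb_2)=O(\Delta^2)$ and $\mathcal L(\eb_3)=O(\Delta)$, we get $\mathcal L(\delta W)=O(\Delta^2)$. This contradicts $a_0>0$ when $\eps$ is small.

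\step3 Finiteness. By Lemma \ref{lem:flux}(c), $\lambda^{-6}\Ev(\lambda)$ has a nonzero limit at infinity. The zeros in question therefore lie in a compact subset of the connected set $\Omega$, on which $\Ev$ is holomorphic and not identically zero.
\end{proof}

We define $\Ec$ as the set of $\nu\in(0,\nu_1]$ such that $|1+\nu\lambda|=1$ for some zero $\lambda\in\Omega$ of $\Ev$. Such a zero satisfies $|1+\nu_1\lambda|\ge1$, and it determines $\nu$. Hence $\Ec$ is finite. We fix $\nu\in(0,\nu_1]\setminus\Ec$. Then, for some $\delta_1>0$,
\begin{equation}\label{Minv}
\sup_{1<|z|<1+\delta_1}\Big|\Mc\Big(\frac{z-1}\nu\Big)^{-1}\Big|<\infty .
\end{equation}
There may be zeros with $|z|\ge1+\delta_1$. They do no harm, because we shall not prescribe the initial error.

\subsection{A right inverse for the linearized scheme}

From now on, constants may depend on $\eps$, $\tau$ and $\nu$, but not on $h$ or on the weight parameter $K\ge1$. We assume $Kh\le1$ and put $\omega:=e^{Kh}$. For solutions $e$ and sources $J$, we use the norms
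\begin{align*}
\|e\|_{\mathcal X}^2&:=\sup_n\omega^{-2n}\|e^n\|^2+Kh\sum_n\omega^{-2n}\|e^n\|^2,\\
\|J\|_{\mathcal Y}^2&:=\sum_n\omega^{-2n}\Big(|J_0^n|^2+\frac1{Kh}\sum_{j\ne0}|J_j^n|^2\Big).
\end{align*}
They are chosen so that
\begin{equation}\label{absorb}
\|J^n\|\le Ch\|e^n\|\ \text{ for all }n\quad\Longrightarrow\quad \|J\|_{\mathcal Y}\le\frac CK\|e\|_{\mathcal X}.
\end{equation}

\begin{lemma}\label{lem:energy}
Consider \eqref{lin} on $\{j\ge1\}$, with inflow $I$ and an added source $J$. Suppose either that the coefficients are taken at $W^\eps$ and $n\in\Z$, or that they are taken at $W^0(n\nu h,jh)$, $0\le n\le N$, with zero initial data. For $K$ large enough, there is a solution, linear in $(I,J)$, with
$$\|e\|_{\mathcal X}^2+\sum_n\omega^{-2n}|q_1^n|^2\le C\Big(\sum_n\omega^{-2n}|I^n|^2+\|J\|_{\mathcal Y}^2\Big).$$
The same estimate holds for the upwind scheme on $\{j\le-1\}$, without inflow and with $e_{-1}$ in place of $q_1$.
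\end{lemma}

The proof is in the Appendix. Let $Z^n$ be the sequence equal to $\widehat U^\eps$ for $j\le0$ and to $W^0(n\nu h,jh)$ for $j\ge1$. Let $L_n:=d\Nc(Z^n)$.

\begin{prop}\label{prop:lin}
For $K$ large enough, and $h$ small enough depending on $K$, there is a linear map $\mathcal S:J\mapsto e$ such that
$$e^{n+1}=L_ne^n+J^n\quad(0\le n<N),\qquad \|e\|_{\mathcal X}\le C\|J\|_{\mathcal Y}.$$
\end{prop}

\begin{proof}
\step1 The operator $L$. Extend $J$ by zero to $n\in\Z$. Solve first for $j<0$ by Lemma \ref{lem:energy}. Let $\tilde q$ be the acoustic part of the solution for $j\ge1$ with source $J$ and zero inflow.

Apply the transform $\hat e(z)=\sum_nz^{-n}e^n$ on the circle $|z|=\omega$. Equations \eqref{col0} and \eqref{interface}, with the source added, become
$$\Mc\Big(\frac{z-1}\nu\Big)(\widehat{\delta W},\widehat{\delta\wb})=\Big(\frac{\hat J_0}\nu-d\Phi(\hat e_{-1},0,0),\ \ \widehat{\tilde q_1^-}\Big).$$
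By \eqref{Minv}, Parseval's identity and the trace bounds of Lemma \ref{lem:energy}, the solution satisfies
$$\sum_n\omega^{-2n}|(\delta W^n,\delta\wb^n)|^2\le C\|J\|_{\mathcal Y}^2 .$$
This bounds $e_0$ and the inflow. Applying Lemma \ref{lem:energy} again and taking real parts, we obtain a solution $e^\flat$ of $e^{n+1}=Le^n+J^n$ with $\|e^\flat\|_{\mathcal X}\le C\|J\|_{\mathcal Y}$.

\step2 Patching. Let $e^\sharp$ be the solution given by Lemma \ref{lem:energy} with coefficients $W^0$, zero inflow and source $(J_j)_{j\ge1}$. Here the variables $(q,S_A,S_B)$ of a cell are defined at the value of $W^0$ in that cell. Since $W^0$ is Lipschitz, this scheme differs from $L_n$, for $j\ge2$, by an operator of norm $O(h)$.

Let $\chi$ be smooth, with $\chi=1$ for $x\le u_B^\eps\tau/4$ and $\chi=0$ for $x\ge u_B^\eps\tau/2$. By \eqref{W0}, we have $L_n=L$ near the support of $\chi$. Put
$$e_j:=\chi(jh)e^\flat_j+(1-\chi(jh))e^\sharp_j .$$
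The commutators with $\chi$ have norm $O(h)$. Therefore
$$\|e^{n+1}-L_ne^n-J^n\|\le Ch\big(\|e^{\flat,n}\|+\|e^{\sharp,n}\|\big).$$
By \eqref{absorb}, this defect is at most $(C/K)\|J\|_{\mathcal Y}$ in $\mathcal Y$. For large $K$, a Neumann series removes it.
\end{proof}

\section{Approximate solution and proof of Theorem \ref{th:main}}\label{sec:end}

\subsection{An expansion with positive exchange}

\begin{prop}\label{prop:app}
For small $h=1/N$, there is a sequence $Z_{\rm app}=Z+O(h)$, uniformly in $j$ and $0\le n\le N$, such that:
\begin{enumerate}
\item[(a)] for $|j|\le N$ and $n<N$, the residual $Z_{\rm app}^{n+1}-\Nc(Z_{\rm app}^n)$ is $O(h^4)$ if $j\ne0$ and $O(h^3)$ if $j=0$;
\item[(b)] $\mu(Z^n_{{\rm app},j})\ge h^2/2$ for $1\le j\le N$.
\end{enumerate}
\end{prop}

\begin{proof}
We put $Z_{\rm app}=Z$ for $|j|>N+1$. In the other cells, we use expansions evaluated at $t=n\nu h$.

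\step1 The columns $j\ge1$. We take $W^h(t,jh)$, where $W^h:=W^0+hW^1+h^2W^2+h^3W^3$. Write
$$\mu(W^h)=h\mu_1+h^2\mu_2+h^3\mu_3+O(h^4).$$
Then $\mu_i-d\mu(W^0)W^i$ depends only on $W^0,\dots,W^{i-1}$.

By Lemma \ref{lem:flux}(d), the nonsmooth part of the numerical flux is $h^3F^\flat(W^0,\partial_xW^0)+O(h^4)$. The coefficient of $h^3$ is Lipschitz in $x$, so this part contributes $O(h^4)$ to the flux difference. We may thus expand the scheme with the smooth flux $F^\sharp$.

The term of order $h$ vanishes if $\mu_1$ is the multiplier of $W^0$. For $i=1,2$, the term of order $h^{i+1}$ vanishes if
\begin{equation}\label{cascade}
\partial_tW^i+\partial_x\big(df(W^0)W^i\big)+\mu_1\,dr(W^0)W^i+\mu_{i+1}r(W^0)=T_i,
\end{equation}
where $T_i$ is a smooth function determined by $W^0,\dots,W^{i-1}$ and $\mu_1,\dots,\mu_i$.

These equations are solved in order. Split $W^i$ into a multiple of $r(W^0)$ and a part tangent to $\{p_A=p_B\}$. The known function $\mu_i$ determines the first part. Equation \eqref{cascade} is then the linearization of \eqref{limit}, with a source, for the tangential part. We solve it with data on $x=0$, and its multiplier defines $\mu_{i+1}$. Finally, we take $W^3$ to be the multiple of $r(W^0)$ determined by $\mu_3$. The residual is then $O(h^4)$, provided that cell $1$ receives the flux $F(W^h(t,0),W^h(t,h))$ from the left.

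\step2 The columns $j\le-1$. We take $U^h(t,(j+1)h)$, where $U^h:=U_-+hU^1+h^2U^2$. The residual is $O(h^4)$ if
$$\partial_tU^i+df(U_-)\partial_xU^i=T_i'\qquad(i=1,2),$$
where $T_1'=0$ and $T_2'$ is determined by $U^1$. All the speeds are nonzero, so these equations can be solved on $x\le0$ with arbitrary smooth data on $x=0$.

\step3 Column $0$. Let $W_*(t)$ be the pair of interface states of Lemma \ref{lem:flux}(b) between $W^h(t,0)$ and $W^h(t,h)$. In column $0$ we take
$$\Hc(W_*,\wb^h),\qquad \wb^h:=\wb^\eps+h\wb^1(t)+h^2\wb^2(t),$$
where $\wb^\eps$ is the value of $\wb$ for the carbuncle. By Lemma \ref{lem:flux}(b), the flux between columns $0$ and $1$ is exactly $f(W_*)$. This is what Step 1 requires.

For $t\ge0$, the function $W^0$ is constant near $x=0$. Hence
$$W_*=W^\eps+hW^1(t,0)+h^2\big(W^2(t,0)+\text{a term determined by }W^1\big)+O(h^3).$$
The residual in column $0$ is the time increment of $\Hc(W_*,\wb^h)$ plus $\nu\Phi(U^h(t,0),W_*,\wb^h)$. It is $O(h^3)$ if, for $t\ge0$,
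\begin{equation}\label{match}
d\Phi\big(U^i(t,0),W^i(t,0),\wb^i(t)\big)=T_i''(t)\qquad(i=1,2),
\end{equation}
where $T_1''=0$ and $T_2''$ is a smooth function determined by the terms of order one.

By Proposition \ref{prop:stat}(c), equation \eqref{match} can be solved for $U^i(t,0)$, $\wb^i(t)$ and the component $\delta\rho_B$ of $W^i(t,0)$, whatever the other components are. We extend these data smoothly to $t<0$. This proves (a), and it leaves four components of each trace $W^i(\cdot,0)$ free.

\step4 The sign of the exchange. Let $\widetilde W^1$ be one solution at order one, with multiplier $\tilde\mu_2$. Let $Y$ be given by Lemma \ref{lem:Y}, with its free component chosen so that the homogeneous equation \eqref{match} can be satisfied. We take $W^1:=\widetilde W^1+K_0Y$, modify $U^1$ and $\wb^1$ accordingly, and only then construct the higher-order terms.

On $\Sigma$ we have $\mu_2=\tilde\mu_2+K_0$. Choose $K_0$ so that $\mu_2\ge2$ on the part of $\Sigma$ inside the rectangle $[0,\nu]\times[0,1]$. On the compact subset of this rectangle where $\mu_2\le1$, the function $\mu_1$ has a positive lower bound, by \eqref{W0}. Elsewhere $\mu_1\ge0$ and $\mu_2>1$. So $h\mu_1+h^2\mu_2\ge h^2$ on the rectangle for small $h$. This proves (b).
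\end{proof}

\subsection{Proof of Theorem \ref{th:main}(ii)}

\step1 An exact solution for $\Nc$. Let $\mathrm{Res}$ be the residual of Proposition \ref{prop:app} for $|j|\le N$, extended by zero. There are $N=1/h$ time steps and $O(1/h)$ cells, so
$$\|\mathrm{Res}\|_{\mathcal Y}^2\le\frac Ch\Big(h^6+\frac1h\cdot\frac1h\cdot h^8\Big)\le Ch^5 .$$
Put $Q_n(e):=\Nc(Z^n_{\rm app}+e)-\Nc(Z^n_{\rm app})-L_ne$. On $\{\|e\|\le h\}$, this map vanishes at $0$ and has Lipschitz constant at most $Ch$. We solve
$$e=\mathcal S\big(Q(e)-\mathrm{Res}\big)$$
on a ball $\|e\|_{\mathcal X}\le C_1h^{5/2}$.

On this ball $\|e^n\|\le e^KC_1h^{5/2}$, which is less than $h$ for small $h$. By \eqref{absorb} and Proposition \ref{prop:lin}, the right side has Lipschitz constant $C/K$. Fix $K$ with $C/K\le1/2$, then $C_1$ large, and then take $h$ small. The contraction principle gives a solution. The sequence $U^n:=Z_{\rm app}^n+e^n$ satisfies $U^{n+1}=\Nc(U^n)$ for $|j|\le N$, and $\|e^n\|=O(h^{5/2})$.

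\step2 It solves the Godunov scheme. In column $0$, we have $\mu(V_B,V_A)=\eps+O(h)>0$. For $1\le j\le N$, Proposition \ref{prop:app}(b) gives
$$\mu(U^n_j)\ge\frac{h^2}2-O(h^{5/2})>0 .$$
For $j<0$ the two rows agree, so there is no exchange. Thus $U^n$ solves \eqref{tworow}, and hence \eqref{scheme}, on $\{n\ge0,\ |j|+n\le N\}$. For fixed $\tau$, we have $\sup|U-Z|\to0$ as $N\to\infty$.

\step3 The limit $\tau\to0$. Let $\tau$ run through the sequence that defines $U_R$. For each of its terms, the solution exists and satisfies $\sup|U-Z|\le\tau$ for all large $N$. We can therefore choose $\tau=\tau(N)\to0$ in this sequence, slowly enough for the same bound to hold at every large $N$. Then \eqref{data}, with $\tau_N=4\tau(N)$, and \eqref{pinned} follow from \eqref{W0}. The bound on the values holds because $W^0=(U_+,U_+)+O(\eps)$ uniformly in $\tau$.\hfill$\Box$

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:energy}}

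The coefficients vary by $O(h)$ between neighboring cells and consecutive times. We first take $J=0$, and denote by a prime the value after one step.

\step1 The acoustic variables. For $x_j'=(1-\alpha_j)x_j+\alpha_jx_{j\mp1}$, we have
\begin{equation}\label{upwind}
|x_j'|^2=(1-\alpha_j)|x_j|^2+\alpha_j|x_{j\mp1}|^2-\alpha_j(1-\alpha_j)|x_j-x_{j\mp1}|^2 .
\end{equation}
Sum over $j\ge1$. A component moving to the left produces the boundary term $-\alpha_1|x_1|^2$. A component moving to the right produces $\alpha_1|x_0|^2$, and its dissipation controls $|x_1-x_0|^2$. We also have
$$|q-t(\lb\cdot q)\lb|^2=|q|^2-t(2-t|\lb|^2)(\lb\cdot q)^2 .$$
By \eqref{convex} and the convexity of the square, it follows that
\begin{equation}\label{eq:q}
\|q'\|^2+\frac{\Dc}C\le(1+Ch)\|q\|^2+C|I|^2,\qquad \Dc:=|q_1|^2+\|D^+q\|^2+\|\lb\cdot q\|^2 .
\end{equation}
In the same way, $\|S_A'\|^2\le(1+Ch)\|S_A\|^2+C|I|^2$.

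\step2 The variable $S_B$. We have $\lb\cdot(\Lambda-u_B)^{-1}\lb\ne0$. Otherwise $(\Lambda-u_B)^{-1}\lb$ would be an eigenvector of the compression of $\Lambda$ with eigenvalue $u_B$, which Lemma \ref{lem:speed} excludes because $\Delta\ge\tau$. So there are a vector $\zeta$ and a scalar $\vartheta$, smooth in $W$, with
$$(\Lambda-u_B)\zeta=\vartheta\lb,\qquad \zeta\cdot\lb=\varsigma .$$

For $j\ge1$, put
$$\tilde S:=S_B+\zeta\cdot q,\qquad \mathcal G:=\vartheta\,\lb\cdot q+\zeta\cdot\Lambda^-D^+q,$$
and set $\tilde S_0=\mathcal G_0=0$. Let $T\tilde S:=\tilde S-\nu u_BD^-\tilde S$. Since $D^+-D^-=D^-D^+$, the system \eqref{lin} gives
$$\tilde S'=T\tilde S-\nu D^-\mathcal G+\mathcal B+O(h\|e\|)\qquad\text{in }\ell^2,$$
where $\mathcal B$ is supported at $j=1$. We have $\|\mathcal G\|^2+\|\mathcal B\|^2\le C(\Dc+|I|^2)$.

By \eqref{upwind}, $\|T\tilde S\|^2\le(1+Ch)\|\tilde S\|^2-C^{-1}\|D^-\tilde S\|^2$. A summation by parts and the bound $|\tilde S_1|\le\|D^-\tilde S\|$ give
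$$|\langle T\tilde S,\ -\nu D^-\mathcal G+\mathcal B\rangle|\le C\big(\|D^-\tilde S\|+h\|\tilde S\|\big)\big(\|\mathcal G\|+\|\mathcal B\|\big).$$
Young's inequality then yields
\begin{equation}\label{eq:S}
\|\tilde S'\|^2\le\|\tilde S\|^2+Ch\|e\|^2+C(\Dc+|I|^2).
\end{equation}

\step3 Summation in time. For a small fixed $\delta_2>0$, the energy $\mathbb E:=\|q\|^2+\|S_A\|^2+\delta_2\|\tilde S\|^2$ is equivalent to $\|e\|^2$. By \eqref{eq:q} and \eqref{eq:S},
$$\mathbb E'+C^{-1}|q_1|^2\le(1+Ch)\mathbb E+C|I|^2 .$$
Adding the source multiplies $\mathbb E'$ by at most $1+Kh/2$ and adds $C(Kh)^{-1}\|J\|^2$. For large $K$, we have $(1+Ch)(1+Kh/2)\le\omega$. So $y_n:=\omega^{-2n}\mathbb E^n$ satisfies
$$y_{n+1}+C^{-1}\omega^{-2n}|q_1^n|^2\le\omega^{-1}y_n+C\omega^{-2n}\Big(|I^n|^2+\frac{\|J^n\|^2}{Kh}\Big).$$
Since $1-\omega^{-1}\ge Kh/2$, summing over $n$ gives the estimate for zero initial data. For $n\in\Z$, we start with finitely supported data and conclude by density.

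On $\{j\le-1\}$, all the characteristic variables move to the right. Summing \eqref{upwind} leaves a negative multiple of $|x_{-1}|^2$, and the same summation in time applies.\hfill$\Box$

\end{document}
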